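\documentclass{amsart}

\usepackage{amssymb,amsfonts,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\setlist[enumerate]{label = (\roman*)}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\bB{\overline{B}}
\def\Sym{\operatorname{Sym}}
\def\Tors{\operatorname{Tors}}
\def\Conf{\operatorname{Conf}}
\def\sgn{\operatorname{sgn}}

\title[Extremal cohomology of configuration spaces]{Extremal cohomology of configuration spaces with mod $p$ and integer coefficients}
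\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what replaces extremal stability for the unordered configuration
spaces of a manifold when rational coefficients are replaced by $\F_p$ or $\Z$.
Knudsen, Miller, and Tosteson proved that the rational Betti numbers at a fixed
distance from the top degree are eventually quasi-polynomial in the number $n$
of points. First we prove a product formula for the mod $p$ Betti numbers, for
every prime and every manifold of finite type. It shows that they form
$p$-regular sequences, and it locates exactly the first degree in which
quasi-polynomiality fails.

Moreover, under a torsion-freeness hypothesis that holds for all orientable
surfaces, we give an asymptotic formula for the order of the torsion in integral
cohomology. Its logarithm grows one polynomial degree faster than the rational
Betti numbers, with a leading coefficient computed from rational data.
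\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a connected manifold of dimension $d\geq 2$, and let $\Conf_n(M)$ be
the space of $n$-element subsets of $M$. The cohomology of $\Conf_n(M)$ vanishes
above degree $(d-1)n+1$, and one may look for patterns at either end of this
range. At the bottom one finds homological stability. At the top, that is, in the
groups
$$H^{(d-1)n-e}(\Conf_n(M);R)$$
with $e$ fixed and $n$ growing, Knudsen, Miller, and Tosteson found a different
pattern, called \emph{extremal stability} \cite{KMT}: for $R=\Q$ the
dimension eventually agrees with a quasi-polynomial in $n$.

Their proof uses a Lie algebra model that is specific to characteristic 0, and it
leaves open the corresponding problem for mod $p$ and integer coefficients. Are
the extremal mod $p$ Betti numbers eventually quasi-polynomial? If not, what law
do they obey? How much torsion is there in the extremal integral cohomology? In
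this work we answer the first two questions for all manifolds of finite type, and
the third under a hypothesis on the cohomology of $M$ in degrees $d-1$ and $d$.

\subsection{Overview of earlier results}
Stability in low degrees goes back to Arnold, McDuff, and Segal
\cite{Arnold,McDuff,Segal} for open manifolds. For closed manifolds it holds
rationally \cite{Church}, and in characteristic $p$ it is replaced by periodicity
\cite{Nagpal}. Our results describe the analogous change of behavior in high
degrees, where the difference from characteristic 0 is no longer periodic and is
present for open manifolds too.

The additive mod $p$ homology of $\Conf_n(M)$ is known from work of
B\"odigheimer--Cohen--Taylor \cite{BCT} and L\"offler--Milgram \cite{LM} when $d$
is odd or $p=2$. When $d$ is even and $p$ is odd, complete calculations include
Cohen's for Euclidean space \cite{CLM} and those of Brantner--Hahn--Knudsen
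\cite{BHK} in weight $p$ and Bianchi--Stavrou \cite{BS} in all weights for
once-punctured orientable surfaces. Odd torsion for the closed torus has recently
been studied by Idrissi and Roca i Lucio \cite{IR}. Where the homology is known
for all $n$, our mod $p$ statements could also be extracted from these
calculations. Our proof does not use them, and it treats all $M$ and $p$ at once.

\subsection{Idea of setup}\label{subsection:setup}
By Poincar\'e duality, the cohomology of $\Conf_n(M)$ in high degrees is its
Borel--Moore homology in low degrees, with coefficients twisted by the orientation
character of $M$ and by the $d$th power of the sign representation. Superposition
of configurations makes the Borel--Moore chains into an algebra, and the sign
twist can be absorbed into its commutativity rule. The use of this duality and
this product is classical \cite{LM,Kallel}. When $d$ is even the algebra is a
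quotient of one free commutative algebra by another; this presentation is due to
Randal-Williams \cite{RW}.

The point of our argument is that, in a bounded range of $e$, only bounded
weights of the first free algebra contribute. The second contributes in weights
$2p^a$ for all $a$, but for large $a$ these classes have no room to interact with
anything else, and they split off as a tensor factor.

\begin{notn}\label{notn:main}
Throughout, $M$ is the interior of a compact connected smooth manifold of
dimension $d\geq 2$, whose boundary may be empty, and $w$ is its orientation
system. Let $\e=1$ if $d$ is odd and $\e=2$ if $d$ is even. For a ring $R$ and
$j\geq -1$, we write
$$\cH_e(n;R)\coloneqq H^{(d-1)n-e}(\Conf_n(M);R),\qquad
V_j(R)\coloneqq H^{d-1-j}(M;w^{\otimes(\e-1)}\otimes R).$$
Given a prime field $\F$, let $b_e(n;\F)=\dim\cH_e(n;\F)$ and $h_j=\dim V_j(\F)$,
and let
$$e_0\coloneqq -h_{-1}\in\{-1,0\},\qquad k\coloneqq h_0,\qquad
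c\coloneqq\min\{j\geq 1\mid h_j\neq 0\}.$$
We allow $c=\infty$. Note that $c\leq d-1$ if $d$ is odd or $M$ is
$\F$-orientable.
\end{notn}

\subsection{Overview of results}
Our first result is the mod $p$ replacement for extremal stability.

\begin{thm}[Informal statement]
There is an explicit power series $\theta(t,x)$, determined by $p$ and the mod $p$
Betti numbers $h_j$, such that
$$\sum_{n,e}b_e(n;\F_p)\,t^nx^e
=\frac{G(t,x)}{(1-t^{\e})^k}\prod_{a\geq 0}\theta(t^{\e p^a},x),$$
where the coefficient of each power of $x$ in $G$ is a polynomial in $t$. In
particular, each sequence $n\mapsto b_e(n;\F_p)$ is $p$-regular.
\end{thm}

The precise statements are Theorem \ref{thm:product} and Corollary
\ref{cor:regular}. From the product formula we read off how far extremal stability
survives.

\begin{thm}[Informal statement]
Over $\F_p$, extremal stability holds for $e<e_0+c$. If $c$ is finite, it fails
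for $e=e_0+mc$ for every $m\geq1$, and when $k\geq 1$ the Betti numbers in that
degree reach order of magnitude $n^{k-1}(\log n)^m$.
\end{thm}

This is made precise, with the leading constant, in Theorem \ref{thm:failure}. For
a fixed prime the torsion thus outgrows the rational cohomology by a power of
$\log n$. Adding up over all primes gains a whole power of $n$.

\begin{thm}[Informal statement]
Suppose that $V_{-1}(\Z)$ and $V_0(\Z)$ are torsion-free and that $V_0(\Z)$ has
rank $k\geq 1$. There are explicit rational numbers $\tau_j\geq 0$, determined by
the rational Betti numbers $h_j$, such that
$$\log|\Tors\cH_e(n;\Z)|=\frac{n}{\e k}\sum_{j\geq1}\tau_j\,b_{e-j}(n;\Q)+o(n^k).$$
\end{thm}

See Theorem \ref{thm:torsion}. In the first degree in which the main term is
nonzero, a square-root saving in the error term is equivalent to the Riemann
hypothesis (Corollary \ref{cor:RH}).

\subsection{Motivating examples}

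\begin{exmp}
Let $M$ be an orientable surface with $k=\dim H^1(M;\Q)\geq 1$. Then $c=h_1=1$
over every field, and $e_0$ is $-1$ or $0$ according to whether $M$ is closed or
open. For every prime $p$ and every $m\geq 1$ we obtain
$$b_{e_0+m}(n;\F_p)=\frac{(\log_pn)^m}{m!}\,b_{e_0}(n;\F_p)
+O\big(n^{k-1}(\log n)^{m-1}\big),$$
so extremal stability mod $p$ holds in the top degree and in no other. Here
$\tau_{2m-1}=1/m$ and $\tau_{2m}=0$, and therefore
$$\log|\Tors H^{n-e}(\Conf_n(M);\Z)|
=\frac{n}{2k}\sum_{m\geq1}\frac{b_{e-2m+1}(n;\Q)}{m}+o(n^k).$$
For the closed surface of genus $g\geq 1$, the exponent is $k=2g$. For
$M=\C^{\times}$ we have $b_0(n;\Q)=1$, so the torsion subgroup of
$H^{n-1}(\Conf_n(\C^{\times});\Z)$ has order $\exp(n/2+o(n))$.
\end{exmp}

\begin{exmp}
If $M$ is a non-orientable surface and $p$ is odd, then $c=\infty$, and extremal
stability holds over $\F_p$ for all $e$. It fails over $\F_2$.
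\end{exmp}

\section{Preliminaries}\label{section:preliminaries}
We begin with the algebra that will be used throughout. In this section $\e$ is
either 1 or 2, and $R$ is one of $\Z$, $\Z_{(p)}$, $\Q$, and $\F_p$.

\subsection{Weighted complexes}
\begin{defn}
A \emph{weighted complex} is a direct sum $C=\bigoplus_{n\geq0}C(n)$ of
nonnegatively graded chain complexes of free $R$-modules. An element of degree $q$
in $C(n)$ has \emph{weight} $n$ and \emph{excess} $q-2n/\e$. We write $H_e(C)$ for
the homology in excess $e$, summed over all weights, and $H_e(C)(n)$ for its part
of weight $n$.

We say that $C$ \emph{has excess $\geq a$} if $H_e(C)=0$ for $e<a$. We say that
$C$ is \emph{small} if it has excess $\geq-1$ and each $H_e(C)$ is a finitely
generated $R$-module. Over a field, the \emph{Poincar\'e series} of $C$ is
$\sum\dim H_e(C)(n)\,t^nx^e$.
\end{defn}

Thus a subscript on the homology of a weighted complex always refers to excess,
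while a subscript on $\pi$ will refer to degree. Excess is additive in tensor
products, it has the same parity as degree in weights divisible by $\e$, and the
differential lowers it by 1.

By an \emph{algebra} we mean a graded-commutative weighted dg algebra $S$ with
$S(0)=R$. We write $\bB S$ for its reduced bar construction, which is an algebra
under the shuffle product. For an $S$-module $C$ we write $B(C,S)$ for the bar
complex $C\otimes\bB S$, with its twisted differential, which computes
$C\otimes^{L}_SR$. It is an algebra if $C$ is an $S$-algebra.

\begin{lem}\label{lem:truncate}
Let $C$ be an $S$-module.
\begin{enumerate}
\item If $C$ has excess $\geq a$ and $\bB S$ has excess $\geq b$, then $B(C,S)$
has excess $\geq a+b$.
\item If $C$ and $\bB S$ are small and $\bB S$ has excess $\geq0$, then $B(C,S)$ is
small.
\item Suppose that $C$ is small and $\bB S$ has excess $\geq0$. For every $E$ there
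is an $N$ such that the quotient $Q$ of $C$ by its part of weight $>N$ satisfies
$H_e(B(C,S))\cong H_e(B(Q,S))$ for all $e\leq E$.
\end{enumerate}
\end{lem}

\begin{proof}
Filtering $C$ by weight gives a filtration of $B(C,S)$ that is finite in each
weight and has associated graded the untwisted tensor product $C\otimes\bB S$. The
K\"unneth theorem then gives (i) and (ii). For (iii), choose $N$ so that the part
of $C$ of weight $>N$ has excess $\geq E+1$, and apply (i) to this submodule.
\end{proof}

Let $\Lambda$ be an exterior algebra on $k$ generators $u_1,\dots,u_k$ of weight
$\e$ and degree 1. For a $\Lambda$-module $C$, we compute $C\otimes^L_{\Lambda}R$
by the Koszul complex
$$K(C)\coloneqq C\otimes\Gamma(v_1,\dots,v_k),\qquad
d\gamma_m(v_i)=u_i\gamma_{m-1}(v_i),$$
where the divided power generators $v_i$ have weight $\e$ and excess 0. Again
$K(C)$ is an algebra if $C$ is a $\Lambda$-algebra.

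\begin{lem}\label{lem:noether}
Let $C$ be a small $\Lambda$-module, and fix $e$.
\begin{enumerate}
\item If $R$ is a field, then $\sum_n\dim H_e(K(C))(n)\,t^n$ lies in
$(1-t^{\e})^{-k}\Z[t]$.
\item If $R=\Z$ and $k\geq1$, then $H_e(K(C))(n)$ has $O(n^{k-1})$ generators, and
its torsion subgroup is killed by a positive integer independent of $n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:truncate} we may assume that $C$ has bounded weight. The
weightwise $R$-linear dual of $K(C)$ is a complex of modules over
$R[z_1,\dots,z_k]$, where $z_i$ is dual to $v_i$. It has a finite filtration by
subcomplexes of modules with quotients $C(n)^{\vee}\otimes R[z_1,\dots,z_k]$.
Since the polynomial ring is Noetherian and lies in excess 0, the cohomology of
the dual in each excess is a finitely generated module over it. Both statements
now follow from the universal coefficient theorem.
\end{proof}

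\subsection{Derived symmetric algebras}
All simplicial $R$-modules below are levelwise free and have finitely generated
homotopy groups. We write $W[1]$ for the suspension of $W$, and we call $W$
\emph{$r$-connective} if $\pi_qW=0$ for $q<r$. Let $S(W)$ be the algebra of
normalized chains on $\Sym(W)$, with $\Sym^m(W)$ placed in weight $\e m$. Thus
$\pi_{2m+e}\Sym^m(W)$ lies in excess $e$. We use the following classical facts.
\begin{itemize}
\item The functor $S$ preserves weak equivalences, and the shuffle map
$S(W)\otimes S(W')\to S(W\oplus W')$ is a quasi-isomorphism of algebras \cite{DP}.
\item There are quasi-isomorphisms of algebras $\bB S(W)\to S(W[1])$ and
$\bB S\otimes\bB S'\to\bB(S\otimes S')$ \cite{EM,Cartan}.
\item There are d\'ecalage isomorphisms \cite[I.4.3.2]{Illusie}
\begin{equation}\label{eq:decalage}
\pi_{q+m}\Sym^m(W[1])\cong\pi_q\Lambda^m(W),\qquad
\pi_{q+2m}\Sym^m(W[2])\cong\pi_q\Gamma^m(W).
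\end{equation}
\end{itemize}
In particular, there is a quasi-isomorphism $\Lambda\to S(R^k[1])$.

\begin{lem}\label{lem:sym}
Let $W$ be a simplicial $R$-module.
\begin{enumerate}
\item If $W$ is $r$-connective with $r\geq2$, then $\Sym^m(W)$ is
$(2m+r-2)$-connective for $m\geq1$.
\item If $W$ is $1$-connective, then $\pi_{m+e}\Sym^m(W)$ vanishes when $e<0$, and
for each $e$ it vanishes for all large $m$.
\item If $W$ is $3$-connective and $m>e\geq0$, then $\pi_{2m+e}\Sym^m(W)$ is killed
by $m(m-1)\cdots(m-e+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), write $W\simeq W'[2]$ with $W'$ zero in simplicial degrees below $r-2$,
and apply \eqref{eq:decalage}.

For (ii), we may assume that the normalized complex of $W$ is zero in degree 0 and
has finite rank $g$ in degree 1. Then $W$ is a levelwise split extension of a
2-connective module $W''$ by $R^g[1]$, and $\Sym^m(W)$ has a filtration with
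quotients $\Sym^a(R^g[1])\otimes\Sym^{m-a}(W'')$. Such a quotient is contractible
if $a>g$, and it is $(2m-a)$-connective in any case.

For (iii), the composition of comultiplication and multiplication
$$\Sym^m(W)\to\Sym^{m-e}(W)\otimes W^{\otimes e}\to\Sym^m(W)$$
is multiplication by $m(m-1)\cdots(m-e+1)$. By (i), the middle term is
$(2m+e+1)$-connective.
\end{proof}

\subsection{Factorization in characteristic $p$}\label{subsection:theta}
Now let $R=\F_p$. Let $T=\F_p[u]/(u^p)$, with $u$ in weight 1 and degree 0.

\begin{defn}
For $j\geq0$, let $\theta_j(t,x)$ be the generating function for the dimensions of
the homology of the iterated bar construction $\bB^jT$, where $t$ records weight
and $x$ records degree. Given nonnegative integers $h_1,h_2,\dots$, almost all
zero, let
$$\theta\coloneqq\prod_{j\geq1}\theta_j^{h_j},\qquad
\Phi(t,x)\coloneqq\prod_{a\geq0}\theta(t^{\e p^a},x)=\sum_{e\geq0}\Phi_e(t)x^e.$$
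\end{defn}

For instance,
$$\theta_0=1+t+\dots+t^{p-1}\qquad\text{and}\qquad\theta_1=\frac{1+tx}{1-t^px^2}.$$
The homology of $\bB T$ is one-dimensional in each degree, and the homology of a
bar construction is bounded in size by the bar construction on the homology. So
for $j\geq1$ the homology of $\bB^jT$ in each degree has dimension bounded
independently of $p$, and $\theta_j\equiv1+tx^j\bmod{x^{j+1}}$. If $c$ is the
least $j$ with $h_j\neq0$, it follows that
\begin{equation}\label{eq:theta}
\theta\in\Z[t][[x]],\qquad\theta\equiv1+h_c\,tx^c\bmod{x^{c+1}}.
\end{equation}
In particular, $\theta$ is a unit in $\Z[t][[x]]$.

The series $\theta_j$ are computed in full by Cartan \cite{Cartan}. We need just
one part of that calculation, and only in Section \ref{subsection:large}.

\begin{prop}[Cartan]\label{prop:cartan}
Let $p$ be odd and $j\geq1$. In degrees below $2p$, the homology of $\bB^jT$ is the
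free graded-commutative algebra on one class of weight $1$ and degree $j$ and one
class of weight $p$ and degree $j+1$.
\end{prop}

\begin{lem}\label{lem:factor}
Let $W$ be a $2$-connective simplicial $\F_p$-module with $\dim\pi_{j+1}W=h_j$.
There is a quasi-isomorphism of algebras $\bigotimes_{a\geq0}S_a\to S(W)$, where
$S_a$ lies in weights divisible by $\e p^a$ and $\bB S_a$ has Poincar\'e series
$\theta(t^{\e p^a},x)$. Hence $\bB S(W)$ has Poincar\'e series $\Phi$.
\end{lem}

\begin{proof}
The bar construction of an exterior algebra on one generator of weight $\e$ and
degree 1 is a divided power algebra $\Gamma(v)$, concentrated in excess 0. Thus we
have quasi-isomorphisms $\bB^{j-1}\Gamma(v)\to S(\F_p[j+1])$ for $j\geq1$. In
characteristic $p$ we have $\Gamma(v)=\bigotimes_aT_a$, where $T_a$ is the copy of
$T$ generated by $\gamma_{p^a}(v)$, which has weight $\e p^a$. Since
$W\simeq\bigoplus_j\F_p[j+1]^{h_j}$, we may take
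$S_a=\bigotimes_{j\geq1}(\bB^{j-1}T_a)^{\otimes h_j}$.
\end{proof}

\begin{lem}\label{lem:sparse}
The coefficients of $\Phi_e$ are nonnegative, and for $n\geq2$ the sum of the
coefficients of $t^0,\dots,t^n$ is $O((\log n)^{\lfloor e/c\rfloor})$. The implied
constant depends only on $e$ and on upper bounds for the $h_j$.
\end{lem}

\begin{proof}
Each nonconstant monomial of $\theta$ is divisible by $tx^c$. A monomial of $\Phi_e$
of degree at most $n$ is therefore obtained by choosing nonconstant monomials from
at most $e/c$ factors, all with $a\leq\log_2n$. The number of choices in each
factor is bounded independently of $p$.
\end{proof}

\section{An algebraic model}\label{section:model}
We return to the setting of Notation \ref{notn:main}. In this section we identify
$\cH_e(n;R)$ with the homology of a bar complex in excess $e$ and weight $n$.

\subsection{Borel--Moore chains}
Triangulate the one-point compactification $M^+$ so that the point $*$ at infinity
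is a vertex; if $M$ is closed, then $*$ is isolated. Ordering the vertices gives a
simplicial set $\Sigma$. For a simplex $s\neq*$ of $\Sigma$, the subset
$s^{-1}(M)$ of the standard simplex is convex and nonempty, so the sections of
$w\otimes R$ over it form a free module $w_s$ of rank one. We choose a generator
$x_s$ of $w_s$ and define simplicial modules
$$X_q\coloneqq\bigoplus_{s\in\Sigma_q\setminus*}w_s,\qquad
Y_q\coloneqq\bigoplus_{s\in\Sigma_q\setminus*}w_s^{\otimes\e}.$$
They compute the Borel--Moore homology of $M$ with coefficients in $w$ and
$w^{\otimes\e}$. By Poincar\'e duality,
$$\pi_{j+1}Y\cong V_j(R).$$
Let $A=\Lambda(X)$ if $\e=1$, and let $A=\Sym(X)/(x_s^2)$ if $\e=2$, where both
constructions are applied levelwise and $X$ has weight 1.

\begin{lem}\label{lem:duality}
There is an isomorphism $\cH_e(n;R)\cong\pi_{n+e}A(n)$.
\end{lem}

\begin{proof}
The ordered configuration space is the complement in $|\Sigma^n|$ of the
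subcomplex of tuples with a repeated entry or an entry equal to $*$. Its
Borel--Moore homology with coefficients in $w^{\boxtimes n}$ is therefore computed
by the quotient of $X^{\otimes n}$ by the tuples with a repeated entry. The
symmetric group permutes the remaining tuples, and the corresponding open cells,
freely. The orientation system of $\Conf_n(M)$ is obtained from
$w^{\boxtimes n}\otimes\sgn^{\otimes d}$ by descent. So the Borel--Moore homology
of $\Conf_n(M)$ with these coefficients is computed by the coinvariants twisted by
$\sgn^{\otimes d}$, which form $A(n)$. Now apply Poincar\'e duality to the
$dn$-dimensional manifold $\Conf_n(M)$.
\end{proof}

For $\e=2$, the next statement is a variant of the presentation in \cite{RW}.

\begin{prop}\label{prop:model}
Suppose that $V_{-1}(R)$ is free. There are a $1$-connective simplicial module $Z$,
with $\pi_{j+1}Z\cong V_j(R)$ for $j\geq0$, and a small $S(Z)$-algebra $P$ such
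that
$$\cH_e(n;R)\cong H_e(B(P,S(Z)))(n)$$
for all $e$ and $n$. Moreover, $\bB S(Z)$ has excess $\geq0$.
\end{prop}

\begin{proof}
The last assertion holds for any 1-connective $Z$ by Lemma \ref{lem:sym}(i), since
$\bB S(Z)\simeq S(Z[1])$.

Suppose first that $\e=1$. By \eqref{eq:decalage}, $\pi_{n+e}A(n)$ is
$H_e(S(X[1]))(n)$. Here $X=Y$ splits up to homotopy as $V_{-1}(R)\oplus Z$, so
$$S(X[1])\simeq S(V_{-1}(R)[1])\otimes\bB S(Z).$$
We take $P=S(V_{-1}(R)[1])$, on which $S(Z)$ acts through its augmentation. The
homology of $P$ is an exterior algebra on at most one generator, of weight 1 and
excess $-1$, so $P$ is small.

Now suppose that $\e=2$. Then $Y$ is the submodule of $\Sym^2(X)$ spanned by the
$x_s^2$. In each simplicial degree $\Sym(X)$ is free over $\Sym(Y)$, and
$A=\Sym(X)\otimes_{\Sym(Y)}R$. Writing $\mathrm{N}$ for normalized chains, the
Eilenberg--Zilber theorem gives
\begin{equation}\label{eq:unreduced}
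\mathrm{N}A\simeq B(\mathrm{N}\Sym(X),S(Y)).
\end{equation}
If $M$ is not closed, then $X$ and $Y$ are 1-connective. We take $Z=Y$ and
$P=\mathrm{N}\Sym(X)$, which is small and has excess $\geq0$ by Lemma
\ref{lem:sym}(ii).

If $M$ is closed, choose a vertex $v\neq*$. Together with its degeneracies it spans
constant submodules $Rx_v\subset X$ and $Rx_v^2\subset Y$. The first surjects onto
$\pi_0X$, and the second maps isomorphically to $\pi_0Y$. We take $Z=Y/Rx_v^2$ and
$P=\mathrm{N}(\Sym(X)/(x_v^2))$. The argument for \eqref{eq:unreduced} gives
$\mathrm{N}A\simeq B(P,S(Z))$. Finally, $\Sym(X)/(x_v^2)$ is an extension of
$\Sym(X')$ by $x_v\Sym(X')$, where $X'=X/Rx_v$ is 1-connective and $x_v$ has excess
$-1$. So $P$ is small by Lemma \ref{lem:sym}(ii).
\end{proof}

\subsection{The top degree}
We will need to know that the cohomology in the top degree is as large as $k$
allows.

\begin{prop}\label{prop:top}
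Let $\F$ be a prime field. Then $b_e(n;\F)=0$ for $e<e_0$, and there is an
$n_0\in\{0,1,2\}$ such that
$$b_{e_0}(n_0+\e m;\F)\geq\dim\Gamma^m(\F^k)\quad\text{for all }m\geq0.$$
\end{prop}

\begin{proof}
By \eqref{eq:decalage} we have $H_0(\bB S(Z))\cong\Gamma(\F^k)$. In each of three
cases we give a surjection from a model for $\cH$ whose source and kernel have
excess $\geq e_0$, by Lemma \ref{lem:truncate}(i). Such a map is surjective on
$H_{e_0}$.

If $h_{-1}=0$, then $P$ has excess $\geq0$, and we use $B(P,S(Z))\to\bB S(Z)$. This
gives $n_0=0$.

If $h_{-1}=1$ and $\pi_0X\neq0$, then $H_{-1}(P)(1)\neq0$. The algebra $S(Z)$ acts
trivially on the quotient $P(0)\oplus P(1)$ of $P$, and we use
$$B(P,S(Z))\to(P(0)\oplus P(1))\otimes\bB S(Z).$$
This gives $n_0=1$.

If $h_{-1}=1$ and $\pi_0X=0$, then $\e=2$ and $\mathrm{N}\Sym(X)$ has excess
$\geq0$. We use the projection from \eqref{eq:unreduced} to
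$\bB S(Y)\simeq S(\F[1])\otimes\bB S(Z)$. The first factor is exterior on a class of
weight 2 and excess $-1$, which gives $n_0=2$.
\end{proof}

\begin{rem}
The parity of $d$ was used only to identify the sign twist in Lemma
\ref{lem:duality}. If we interchange the two values of $\e$ in Notation
\ref{notn:main}, then every statement in this and the following sections holds for
cohomology with coefficients twisted by the sign representation. For odd $p$, the
twisted and untwisted cohomology together make up the mod $p$ cohomology of the
space of configurations ordered up to even permutations.
\end{rem}

\section{Mod $p$ Betti numbers}\label{section:modp}
In this section we fix a prime $p$. The numbers $h_j$, $e_0$, $k$, and $c$ are
taken over $\F_p$, the series $\theta$ and $\Phi$ are formed from these $h_j$, and
we write $b_e(n)$ for $b_e(n;\F_p)$.

\subsection{The product formula}

\begin{thm}\label{thm:product}
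There is a series $G\in x^{e_0}\Z[t][[x]]$ such that
$$\sum_{n,e}b_e(n)\,t^nx^e
=\frac{G(t,x)}{(1-t^{\e})^k}\prod_{a\geq0}\theta(t^{\e p^a},x).$$
\end{thm}

\begin{proof}
The equation defines $G$ as an element of $x^{e_0}\Z[[t,x]]$. We fix $E\geq0$ and
show that the coefficient of $x^e$ in $G$ is a polynomial for $e\leq E$.

By Proposition \ref{prop:model} and Lemma \ref{lem:truncate}(iii), the groups
$\cH_e$ with $e\leq E$ are computed by $Q\otimes^L_{S(Z)}\F_p$, where $Q$ is small
and vanishes in weights above some $N$. Write $Z\simeq\F_p^k[1]\oplus W$ with $W$
2-connective. Lemma \ref{lem:factor} gives a quasi-isomorphism
$$\Lambda\otimes S_{<}\otimes S_{\geq}\to S(Z),\qquad
S_{<}=\bigotimes_{a<a_0}S_a,\quad S_{\geq}=\bigotimes_{a\geq a_0}S_a,$$
where we choose $a_0$ with $\e p^{a_0}>N$. The augmentation ideal of $S_{\geq}$ lies
in weights above $N$, so it acts by zero on $Q$. Therefore
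\begin{equation}\label{eq:splitting}
Q\otimes^L_{S(Z)}\F_p\simeq K(B(Q,S_{<}))\otimes\bB S_{\geq}.
\end{equation}
Since $S_<$ has finitely many factors, $\bB S_{<}$ is small by \eqref{eq:theta}, and
then $B(Q,S_<)$ is small by Lemma \ref{lem:truncate}(ii). By Lemma
\ref{lem:noether}, the first factor in \eqref{eq:splitting} has Poincar\'e series
$G'/(1-t^{\e})^k$ for some $G'\in x^{-1}\Z[t][[x]]$. The second has Poincar\'e
series $\prod_{a\geq a_0}\theta(t^{\e p^a},x)$. Hence
$$G\equiv G'\prod_{a<a_0}\theta(t^{\e p^a},x)^{-1}\bmod{x^{E+1}},$$
and the right-hand side lies in $x^{-1}\Z[t][[x]]$ because $\theta$ is a unit in
$\Z[t][[x]]$.
\end{proof}

Following Allouche and Shallit \cite{AS}, an integer sequence $f(n)$ is
\emph{$p$-regular} if its subsequences $n\mapsto f(p^an+r)$, for $a\geq0$ and
$0\leq r<p^a$, generate a finitely generated abelian group. Such a sequence is
determined by finitely many initial values and finitely many linear relations
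among these subsequences.

\begin{cor}\label{cor:regular}
For every $e$, the sequence $n\mapsto b_e(n)$ is $p$-regular.
\end{cor}

\begin{proof}
The series $\Psi=\Phi/(1-t^{\e})^k=\sum\Psi_j(t)x^j$ satisfies
$$\Psi(t,x)=\Theta(t,x)\Psi(t^p,x),\qquad
\Theta=\theta_0(t^{\e})^k\,\theta(t^{\e},x)\in\Z[t][[x]].$$
Let $\delta$ bound the degrees of the coefficients of $x^j$, $j\leq e+1$, in $\Theta$
and in $G$. Let $\mathcal{G}$ be the abelian group generated by the $t^i\Psi_j$ with
$i\leq\delta$ and $j\leq e+1$. It contains $\sum_nb_e(n)t^n$. By the functional
equation, each element of $\mathcal{G}$ has the form
$\sum_{j\leq e+1}g_j(t)\Psi_j(t^p)$ with $\deg g_j\leq2\delta$. Since
$2\delta/p\leq\delta$, the group $\mathcal{G}$ is preserved by the operators
$\sum f(n)t^n\mapsto\sum f(pn+r)t^n$ for $0\leq r<p$.
\end{proof}

\subsection{The failure of extremal stability}

\begin{thm}\label{thm:failure}
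The mod $p$ Betti numbers have the following properties.
\begin{enumerate}
\item If $e<e_0+c$, then $b_e(n)$ agrees for large $n$ with a quasi-polynomial of
period dividing $\e$ and degree at most $k-1$.
\item If $k\geq1$, $c<\infty$, and $m\geq1$, then
$$b_{e_0+mc}(n)=\frac{(h_c\log_pn)^m}{m!}\,b_{e_0}(n)
+O\big(n^{k-1}(\log n)^{m-1}\big),$$
and the quasi-polynomial giving $b_{e_0}(n)$ has degree exactly $k-1$.
\item If $c<\infty$ and $m\geq1$, then $b_{e_0+mc}(n)$ does not agree with any
quasi-polynomial for large $n$.
\end{enumerate}
In particular, extremal stability holds over $\F_p$ for all $e$ if and only if
$c=\infty$.
\end{thm}

\begin{proof}
Since $\Phi\equiv1\bmod{x^c}$, statement (i) follows from Theorem
\ref{thm:product}.

For (ii), the assertion about the degree follows from Proposition \ref{prop:top}.
Let $r_e(n)$ be the coefficient of $t^nx^e$ in $G/(1-t^{\e})^k$. Then
$r_e(n)=O(n^{k-1})$ and $r_{e_0}=b_{e_0}$, and $b_{e_0+mc}$ is the sum over
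$0\leq j\leq mc$ of the convolutions of $r_{e_0+mc-j}$ with the coefficients of
$\Phi_j$. By Lemma \ref{lem:sparse}, the terms with $j<mc$ are absorbed by the
error term. By the proof of that lemma, so are the monomials of $\Phi_{mc}$ that
involve fewer than $m$ factors of the infinite product. By \eqref{eq:theta}, what
remains is
$$h_c^m\sum_{a_1<\dots<a_m}b_{e_0}(n-\e s),\qquad s=p^{a_1}+\dots+p^{a_m}\leq n/\e.$$
We have $b_{e_0}(n-\e s)=b_{e_0}(n)+O(sn^{k-2})$: this follows from (i) when
$\e s\leq n/2$, and from $b_{e_0}(n)=O(n^{k-1})$ otherwise. Summing a geometric
series in $a_m$ shows that the sum of all $s$ that occur is $O(n(\log n)^{m-1})$.
The number of terms is $(\log_pn)^m/m!+O((\log n)^{m-1})$. This proves (ii).

When $k\geq1$, statement (iii) follows from (ii). When $k=0$, Lemma
\ref{lem:sparse} shows that the set of $n$ with $b_{e_0+mc}(n)\neq0$ has density
zero, so it suffices to show that this set is infinite. Take $E\geq e_0+mc$ in
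\eqref{eq:splitting}. The first factor has nonzero homology in excess $e_0$ by
Proposition \ref{prop:top}, and the second has nonzero homology in excess $mc$ in
infinitely many weights.
\end{proof}

\section{Growth of torsion}\label{section:torsion}
In this section we assume that $V_{-1}(\Z)$ and $V_0(\Z)$ are torsion-free and that
$V_0(\Z)\neq0$. The numbers $h_j$, $e_0$, $k$, and $c$ are now taken over $\Q$, so
that $k\geq1$, and we write $b_e(n)$ for $b_e(n;\Q)$, with $b_e(n)=0$ for $n<0$.

\begin{defn}
Let
$$\Xi(s,x)\coloneqq
\prod_{\substack{j\geq1\\ j\text{ odd}}}\left(\frac{1+sx^j}{1-sx^{j+1}}\right)^{h_j}
\prod_{\substack{j\geq2\\ j\text{ even}}}\left(\frac{1+sx^{j+1}}{1-sx^j}\right)^{h_j}.$$
Since $\Xi(s,-1)=1$, we may define integers $\xi_{m,j}$ and rational numbers
$\tau_j$ by
$$\frac{\Xi(s,x)-1}{1+x}=\sum_{j\geq m\geq1}\xi_{m,j}\,s^mx^j,\qquad
\tau_j\coloneqq\sum_{m=1}^j\frac{\xi_{m,j}}{m}.$$
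\end{defn}

The $\xi_{m,j}$ will appear below as dimensions, so they are nonnegative. We have
$\tau_j=0$ for $j<c$, and $\tau_c=h_c$ if $c$ is finite.

\begin{thm}\label{thm:torsion}
For every $e$, as $n\to\infty$,
$$\log|\Tors\cH_e(n;\Z)|=\frac{n}{\e k}\sum_{j\geq1}\tau_j\,b_{e-j}(n)+o(n^k).$$
\end{thm}

We first filter the model of Section \ref{section:model}. We then bound the
contribution of the primes $p\leq\sqrt n$, compute the $p$-torsion exactly for the
remaining primes, and add up the results.

\subsection{A filtration}
Fix $E\geq\max(e,0)$, and let $L=E+d+3$. We work over $\Z$. Write
$Z\simeq\Z^k[1]\oplus W$ with $W$ 2-connective, and let $Q$ be the quotient of $P$
provided by Lemma \ref{lem:truncate}(iii), which is a small algebra vanishing in
weights above some $N$. Let $U=\bB S(W)$, and let $U_m$ be its part of weight
$\e m$. The algebra
$$\cA\coloneqq K(B(Q,S(W)))=Q\otimes U\otimes\Gamma(v_1,\dots,v_k)$$
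satisfies $H_i(\cA)(n)\cong\cH_i(n;\Z)$ for $i\leq E$.

Let $F_m\subset\cA$ be spanned by the terms involving $U_0,\dots,U_m$. This is a
multiplicative filtration by subcomplexes, with
$$F_m/F_{m-1}\cong D\otimes U_m,\qquad D\coloneqq K(Q).$$
The complex $D$ has excess $\geq-1$. We write $F$ for $F_L$. It is the Koszul complex
of a small $\Lambda$-module, so Lemma \ref{lem:noether} applies to both $D$ and $F$.

Since $U\simeq S(W[1])$ and $W[1]$ is 3-connective, Lemma \ref{lem:sym}(iii) shows
that
\begin{equation}\label{eq:killed}
m(m-1)\cdots(m-L+1)\cdot H_i(U_m)=0\quad\text{for }i\leq L<m.
\end{equation}
Hence $H_i(\cA/F)(n)$ is finite for $i\leq L-1$, and $H_i(F)(n)$ has rank $b_i(n)$
for $i\leq E$. By Lemma \ref{lem:noether}(i), we recover the theorem of \cite{KMT}:
\begin{equation}\label{eq:rational}
b_i(n)=\beta_i(n)\,n^{k-1}+O\big((n+1)^{k-2}\big)\quad\text{for }n\geq0,
\end{equation}
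where $\beta_i(n)$ depends only on $n$ modulo $\e$.

\subsection{Small primes}

\begin{prop}\label{prop:small}
The $p$-primary torsion subgroup of $\cH_e(n;\Z)$ has order at most
$\exp(O(n^{k-1}(\log n)^{E+2}))$, uniformly in $p$.
\end{prop}

\begin{proof}
In the exact sequence
$$H_{e+1}(\cA/F)\to H_e(F)\to H_e(\cA)\to H_e(\cA/F),$$
the outer terms are finite in each weight. So it suffices to bound the $p$-primary
parts of $\Tors H_e(F)(n)$ and of $H_e(\cA/F)(n)$. The first has order
$\exp(O(n^{k-1}))$ by Lemma \ref{lem:noether}(ii).

By the same lemma, the homology of $D$ in excess at most $E$ and in any one weight
at most $n$ has $O(n^{k-1})$ generators. The filtration and the K\"unneth theorem
therefore give
$$\log|H_e(\cA/F)(n)_{(p)}|\leq
O(n^{k-1})\sum_{L<m\leq n}\ \sum_{i\leq E+1}\log|H_i(U_m)_{(p)}|.$$
By \eqref{eq:killed}, each summand is at most
$L\log n\cdot\dim H_i(U_m\otimes\F_p)$. The dimensions of the homotopy groups of
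$W\otimes\F_p$ are bounded independently of $p$, so by Lemmas \ref{lem:factor} and
\ref{lem:sparse} the sum of the dimensions $\dim H_i(U_m\otimes\F_p)$ is
$O((\log n)^{E+1})$, uniformly in $p$.
\end{proof}

\subsection{Large primes}\label{subsection:large}

\begin{prop}\label{prop:large}
There is a $p_0$, depending only on $M$ and $e$, such that for all primes $p>p_0$
and all $n<p^2$, the $p$-primary torsion subgroup of $\cH_e(n;\Z)$ is elementary
abelian of rank
$$\sum_{j\geq m\geq1}\xi_{m,j}\,b_{e-j}(n-\e mp).$$
\end{prop}

\begin{proof}
Choose $p_0>N+L$ so large that for $p>p_0$ there is no $p$-torsion in $\pi_*W$ or
in $H_i(F)$ for $i\leq E$. This is possible by Lemma \ref{lem:noether}(ii). We
localize everything at such a prime $p$.

First we describe $U$ in a range. We have $W\simeq\bigoplus_j\Z_{(p)}[j+1]^{h_j}$,
where $1\leq j\leq d-1$. In weights below $\e p^2$, only the factors with $a=0,1$ in
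the proof of Lemma \ref{lem:factor} contribute. By Proposition \ref{prop:cartan},
in these weights and in excess at most $L$, the homology of $U\otimes\F_p$ is the
free graded-commutative algebra on the following classes, with $h_j$ classes of
each kind for each $j$:
\begin{itemize}
\item classes $\iota$ of weight $\e$ and excess $j$;
\item classes $\alpha$ of weight $\e p$ and excess $j$;
\item classes $\varphi$ of weight $\e p$ and excess $j+1$.
\end{itemize}
A product of $p$ classes $\iota$ has excess greater than $L$. So in excess at most
$L$, the classes $\alpha$ and $\varphi$ form a basis for the homology of
$U_p\otimes\F_p$. By \eqref{eq:killed}, $H_i(U_p)$ is killed by $p$ for $i\leq L$.
The universal coefficient theorem now gives $H_0(U_p)=0$ and
$H_j(U_p)\cong(\Z/p)^{h_j}$ for $1\leq j\leq L$.

Let $J$ be the direct sum, over $j\geq1$, of $h_j$ copies of the complex
$\Z_{(p)}\xrightarrow{p}\Z_{(p)}$, placed in weight $\e p$ and in excesses $j+1$ and
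$j$. We may choose a chain map $J\to U_p$ that is an isomorphism on homology, and
hence on mod $p$ homology, in excess at most $L$.

Next we lift this map to $\cA$. The augmentation of $Q$ gives a surjection
$$B(Q,S(W))(\e p)\to U_p,$$
whose kernel is filtered by the complexes $Q(\e(p-m))\otimes U_m$ with
$p-N\leq m<p$. For these $m$ we have $L<m<p$, so $H_i(U_m)=0$ for $i\leq L$ by
\eqref{eq:killed}. Thus the kernel has excess $\geq L$. Since $J$ is free and
concentrated in excess at most $d$, the map lifts to
$J\to B(Q,S(W))\subset\cA$.

Let $\Sym(J)$ be the free graded-commutative algebra on the complex $J$. Using the
product of $\cA$, we obtain a chain map
$$\psi\colon F\otimes\Sym(J)\to\cA.$$
It preserves filtrations if $\Sym^m(J)$ is placed in filtration $mp$, and its
associated graded is the tensor product of the identity of $D$ with the
multiplication map
$$\psi_0\colon(U_0\oplus\dots\oplus U_L)\otimes\Sym(J)\to U.$$
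From now on we consider only weights below $p^2$, so that only the $\Sym^m(J)$ with
$m<p$ occur. In excess at most $L$, the mod $p$ homology of
$U_0\oplus\dots\oplus U_L$ has as a basis the monomials in the $\iota$, and that of
$\Sym(J)$ maps isomorphically to the span of the monomials in the $\alpha$ and
$\varphi$. So $\psi_0$ is an isomorphism on mod $p$ homology in excess at most $L$.
By Nakayama's lemma, its mapping cone has excess $\geq L+1$. The cone of $\psi$ then
has excess $\geq L$, and so $\psi$ is an isomorphism on $H_i$ for $i\leq L-2$.

Since $H_i(F)$ is free in each weight for $i\leq E$, we conclude that
$$\cH_e(n;\Z)_{(p)}\cong
\bigoplus_{m,j\geq0}H_{e-j}(F)(n-\e mp)\otimes H_j(\Sym^m(J)).$$
The summand with $m=0$ is free. For $1\leq m<p$, the complex $\Sym^m(J)$ is a retract
of $J^{\otimes m}$, so its homology is killed by $p$. Its mod $p$ homology, counted by
excess, is given by the coefficient of $s^m$ in $\Xi$. By the universal coefficient
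theorem, $H_j(\Sym^m(J))\cong(\Z/p)^{\xi_{m,j}}$.
\end{proof}

\subsection{Summing over primes}

\begin{proof}[Proof (of Theorem \ref{thm:torsion})]
Let $n>p_0^2$. We apply Proposition \ref{prop:small} to the primes $p\leq\sqrt n$ and
Proposition \ref{prop:large} to the others. This gives
$$\log|\Tors\cH_e(n;\Z)|=\sum_{j\geq m\geq1}\xi_{m,j}\sum_pb_{e-j}(n-\e mp)\log p
+O\big(n^{k-1/2}(\log n)^{E+2}\big),$$
where the inner sum may be taken over all primes, since the terms with
$p\leq\sqrt n$ are absorbed by the error. The outer sum is finite, as only
$j\leq e+1$ contributes. Let
$$g(y)\coloneqq\sum_{p\leq y}(y-p)^{k-1}\log p.$$
We substitute \eqref{eq:rational}, whose error term contributes
$O(n^{k-1}(\log n)^2)$, and use that $\beta_i(n-\e mp)=\beta_i(n)$. The result is
\begin{multline}\label{eq:primesum}
\log|\Tors\cH_e(n;\Z)|
=\sum_{j\geq m\geq1}\xi_{m,j}\,\beta_{e-j}(n)\,(\e m)^{k-1}g\left(\frac{n}{\e m}\right)\\
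+O\big(n^{k-1/2}(\log n)^{E+2}\big).
\end{multline}
By the prime number theorem and partial summation, $g(y)=y^k/k+o(y^k)$. So the term
indexed by $(m,j)$ is
$$\frac{\xi_{m,j}}{\e km}\,\beta_{e-j}(n)\,n^k+o(n^k)
=\frac{n}{\e k}\cdot\frac{\xi_{m,j}}{m}\,b_{e-j}(n)+o(n^k).\qedhere$$
\end{proof}

The error term in Theorem \ref{thm:torsion} is governed by the distribution of the
primes.

\begin{cor}\label{cor:RH}
Suppose that $c<\infty$. The Riemann hypothesis holds if and only if
$$\log|\Tors\cH_{e_0+c}(n;\Z)|=\frac{h_c}{\e k}\,n\,b_{e_0}(n)
+O\big(n^{k-1/2+\delta}\big)$$
for every $\delta>0$.
\end{cor}

\begin{proof}
For $e=e_0+c$, the only nonzero term in \eqref{eq:primesum} has $(m,j)=(1,c)$, and
$\xi_{1,c}=h_c$. By Proposition \ref{prop:top}, $\beta_{e_0}(n)$ is nonzero on some
residue class modulo $\e$. Since $g(y)-y^k/k$ varies by $O(y^{k-1}\log y)$ on
intervals of length 1, the estimates in the statement are equivalent to
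$$g(y)=y^k/k+O(y^{k-1/2+\delta})\quad\text{for every }\delta>0.$$
These follow from the Riemann hypothesis by partial summation. Conversely, for
$\operatorname{Re}z>1$ we have
$$\int_1^{\infty}g(y)\,y^{-z-k}\,dy
=\frac{(k-1)!}{z(z+1)\cdots(z+k-1)}\sum_p\frac{\log p}{p^z}.$$
So the estimates imply that $\sum_pp^{-z}\log p$ continues holomorphically to
$\operatorname{Re}z>1/2$, apart from a pole at $z=1$. On this half-plane it differs
from $-\zeta'(z)/\zeta(z)$ by a holomorphic function, and hence $\zeta$ has no zeros
there.
\end{proof}

\end{document}
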